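\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Faithful universal graphs with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universal graph for a class is faithful if it belongs to the class. For a connected graph $H$, the $n$-vertex graphs with no copy of $H$ trivially have a faithful universal graph on $2^{O(n^2)}$ vertices, and it has been asked for which $H$ this can be improved to $2^{o(n^2)}$. We answer the question for all 2-connected graphs and all connected triangle-free graphs $H$: the improvement is possible exactly when $H$ is bipartite or complete. For an arbitrary connected graph $H$, we show that it is possible only if every block of $H$ is bipartite or complete. We also prove that the smallest triangle-free graph containing all $n$-vertex triangle-free graphs as induced subgraphs has $2^{n/4+o(n)}$ vertices.
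\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Faithful universal graphs}

A \emph{copy} of $H$ in a graph $G$ is a subgraph of $G$, not necessarily induced, that is isomorphic to $H$. If there is none, $G$ is \emph{$H$-free}. A graph is \emph{subgraph-universal} (respectively \emph{induced-universal}) for a family if it contains each member of the family as a subgraph (respectively as an induced subgraph). A universal graph for the $n$-vertex graphs of a class is \emph{faithful} if it lies in the class itself.

Without faithfulness, dense classes are well understood. The complete graph $K_n$ is subgraph-universal. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} determined the minimum order of an induced-universal graph for every hereditary class, up to a factor $2^{o(n)}$. For triangle-free graphs it is $2^{n/4+o(n)}$.

Much less is known in the faithful case. Given a connected graph $H$ with at least one edge, let $u_H(n)$ be the minimum order of an $H$-free graph containing all $n$-vertex $H$-free graphs as subgraphs. This function is nondecreasing, and taking the disjoint union of all these graphs shows that $u_H(n)\le 2^{O(n^2)}$. The following question of Bousquet, Esperet, Feuilloley and Zeitoun~\cite{BEFZ} appears as Problem~6.4 in the work of Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{faithful}.

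\begin{question}\label{q:main}
For which graphs $H$ do the $H$-free graphs have faithful subgraph-universal graphs of order $2^{o(n^2)}$?
\end{question}

As noted in~\cite{faithful}, connected bipartite graphs $H$ have this property, since the disjoint union is then small enough. So does the triangle, by a folklore construction recalled below. We are not aware of an earlier answer for any other 2-connected graph, even $K_4$ or $C_5$. Our main result settles all of these cases, and also the case where $H$ is connected and triangle-free.

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph with at least one edge, which is 2-connected or triangle-free. If $H$ is bipartite or complete, then $u_H(n)\le 2^{O(n^{2-c})}$ for some $c=c(H)>0$. Otherwise $u_H(n)=2^{\Theta(n^2)}$.
\end{theorem}

Each direction holds in a stronger form. The upper bound for complete graphs holds for induced subgraphs, and the lower bound only needs an assumption on one block.

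\begin{theorem}\label{thm:clique}
For every fixed $r\ge 3$, the $n$-vertex $K_r$-free graphs have a $K_r$-free induced-universal graph on $2^{O(n^{2-1/k}\log n)}$ vertices, where $k=\binom r2$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If a connected graph $H$ has a block that is neither bipartite nor complete, then $u_H(n)=2^{\Theta(n^2)}$.
\end{theorem}

We do not answer Question~\ref{q:main} for every $H$. The connected graphs left open are the non-bipartite graphs with a cut vertex in which each block is bipartite or complete (see Section~\ref{sec:ccl}).

For the triangle we obtain the exact exponent in the induced setting. It is the same as in~\cite{BEGS}, so faithfulness only affects the lower order term.

\begin{theorem}\label{thm:triangle}
The minimum order of a triangle-free induced-universal graph for the $n$-vertex triangle-free graphs is $2^{n/4+o(n)}$.
\end{theorem}

Theorem~\ref{thm:main} has a counterpart for infinite graphs. When $H$ is 2-connected, some countable $H$-free graph contains all countable $H$-free graphs if and only if $H$ is complete. This follows from results of Henson~\cite{Henson} and of F\"uredi and Komj\'ath~\cite{FK}; see Cherlin and Shelah~\cite{CS07,CS16} for graphs with cut vertices.

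\subsection{Labels and distances}

We write $[n]=\{1,\ldots,n\}$, and logarithms are binary. An \emph{embedding} of a graph in another is an injective homomorphism. Implicit constants may depend on the forbidden graph.

The usual way to build a universal graph is to give labels to the vertices of each graph of the class, and to take all possible labels as vertices~\cite{KNR}. To make the result faithful, we must also control configurations of labels that do not come from a common graph. We therefore join two labels only if they are compatible on the data that both record. H\"aggkvist and Hell~\cite{HH} used consistency conditions of this kind for graphs of bounded degree. Esperet, Gavoille and Groenland~\cite{EGG} used them, with vectors of distances as labels, to exclude shortcuts from isometric-universal graphs.

For instance, take as labels the pairs $(v,N)$ with $v\in[n]$ and $N\subseteq[n]\setminus\{v\}$. Join $(v,N)$ and $(v',N')$ when $v\in N'$, $v'\in N$ and $N\cap N'=\emptyset$. This graph is triangle-free, and it contains every triangle-free graph on $[n]$. The same idea fails for $K_4$, as two neighbourhoods only reveal five of its six edges. In Section~\ref{sec:upper} we let each label record a subquadratic number of other pairs as well, chosen by a sparsification lemma. This gives Theorem~\ref{thm:clique}, and a more economical labelling gives Theorem~\ref{thm:triangle}.

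For the lower bound, we construct $2^{\Omega(n^2)}$ pairwise incompatible $H$-free graphs whose embeddings are almost determined by the images of a bounded number of vertices. The main difficulty is to show that these graphs are $H$-free. In Section~\ref{sec:profiles} we do so by assigning to each vertex a vector that records its distances to the copies of a suitable subgraph of $H$. Theorems~\ref{thm:lower} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:ccl} lists some open problems.

\section{Labellings for complete graphs}\label{sec:upper}

Given a family $\cC$ of sets, we say that a set is \emph{$\cC$-free} if it contains no member of $\cC$. We need a form of the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ} with polynomial bounds, as obtained by Calabro, Impagliazzo and Paturi~\cite{CIP}. We include a short proof of the precise statement that we use. Its branching procedure is adapted from the container algorithm of Campos and Samotij~\cite{CamSam}.

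\begin{lemma}\label{lem:sparse}
Let $k\ge1$ and $0<p\le\frac12$. Let $\cC$ be a family of non-empty subsets of size at most $k$ of an $m$-element set $E$. Then there is a collection $\mathbb D$ of at most $(m+1)^{8kpm}$ families, each consisting of non-empty subsets of $E$ of size at most $k$, such that
\begin{enumerate}
\item every $\cC$-free subset of $E$ is $\cD$-free for some $\cD\in\mathbb D$;
\item for each $\cD\in\mathbb D$, every member of $\cC$ contains a member of $\cD$;
\item for each $\cD\in\mathbb D$, every element of $E$ lies in at most $k(2^k/p)^{k-1}$ members of $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of a random subset of $E$ containing each element independently with probability $p$. For a family $\cI$ closed under taking subsets and a set $T\subseteq E$, let
\[
\cI_T=\{R\subseteq E: R\cup T\in\cI\}\subseteq\cI .
\]
Call $T$ \emph{bad} for $\cI$ if $T\in\cI$, $|T|\le k$ and $\mu(\cI_T)<\frac34\mu(\cI)$. Fix an ordering of the subsets of $E$.

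Given a $\cC$-free set $I$, start with the family $\cI$ of all $\cC$-free sets. As long as there is a bad set, let $T$ be the first one. If $T\subseteq I$, replace $\cI$ by $\cI_T$ and call the step \emph{positive}. Otherwise, delete from $\cI$ all sets containing $T$. In both cases $\cI$ becomes strictly smaller, remains closed under taking subsets, and still contains $I$. So the procedure ends. Let $\cD$ consist of those inclusion-minimal sets outside the final family $\cI$ that have size at most $k$. Let $\mathbb D$ be the collection of all families $\cD$ obtained in this way. Then (1) holds as $I\in\cI$, and (2) holds as no member of $\cC$ lies in $\cI$.

Since $\emptyset\in\cI$ at all times, we have $\mu(\cI)\ge(1-p)^m\ge e^{-2pm}$. Hence there are at most $2pm/\ln\frac43\le 8pm$ positive steps. Let $S\subseteq I$ be the union of the sets $T$ used in positive steps, so that $|S|\le 8kpm$. A step is positive if and only if its set $T$ is contained in $S$. Thus $S$ determines the whole run, and $|\mathbb D|\le(m+1)^{8kpm}$.

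It remains to prove (3). Let $\cI$ be the final family, and let $R$ be distributed according to $\mu$ conditioned on $R\in\cI$. For every $P\subseteq E$,
\begin{equation}\label{eq:marg}
\Pr(P\subseteq R)=p^{|P|}\,\frac{\mu(\cI_P)}{\mu(\cI)}\le p^{|P|}.
\end{equation}
As there is no bad set, this probability is at least $\frac34p^{|P|}$ whenever $P\in\cI$ and $|P|\le k$.

Fix $j\le k$ and put $q=2^k/p$. Let $d(T)$ be the number of members of $\cD$ of size $j$ that contain $T$. We claim that $d(T)\le q^{j-|T|}$ for every non-empty set $T$. Applying this to singletons and summing over $j$ gives (3).

Suppose that $T$ is an inclusion-maximal counterexample, and write $d=d(T)$ and $i=j-|T|$. Then $i\ge1$ and $d>q^i$. Consider the $d$ sets $P=D\setminus T$, where $T\subseteq D\in\cD$ and $|D|=j$. These sets and $T$ are proper subsets of members of $\cD$, so they lie in $\cI$. Let $X$ count the sets $P$ contained in $R$. Then $\mathbb E X\ge\frac34dp^i$.

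Given $P$ and a non-empty set $Z\subseteq P$, at most $d(T\cup Z)\le q^{i-|Z|}$ of our sets $P'$ satisfy $P\cap P'=Z$. By~\eqref{eq:marg},
\[
\mathbb E X^2\le\sum_P\Big(dp^{2i}+\sum_{\emptyset\ne Z\subseteq P}q^{i-|Z|}p^{2i-|Z|}\Big)
\le dp^{2i}\big(d+2^k\cdot 2^{-k}q^i\big)\le 2d^2p^{2i}.
\]
Hence $\Pr(X>0)\ge(\mathbb EX)^2/\mathbb EX^2\ge\frac9{32}>\frac14$. But $X>0$ implies $R\notin\cI_T$, so $T$ is bad. This is a contradiction.
\end{proof}

We apply the lemma to the edge sets of the copies of $K_r$. Afterwards so few constraints involve any given vertex that its label can record all the pairs occurring in them.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We may assume that $n$ is large. Let $E$ be the edge set of the complete graph on $[n]$, and let $\cC$ consist of the edge sets of its copies of $K_r$. Let $\mathbb D$ be given by Lemma~\ref{lem:sparse} with $p=n^{-1/k}$, so that $\log|\mathbb D|=O(n^{2-1/k}\log n)$.

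Fix $\cD\in\mathbb D$. For $v\in[n]$, let $Q_v\subseteq E$ consist of the pairs containing $v$, together with all elements of the members of $\cD$ that include such a pair. By (3),
\[
|Q_v|\le n\big(1+k^2(2^k/p)^{k-1}\big)=O(n^{2-1/k}).
\]
Let $U_\cD$ be the graph whose vertices are the pairs $(v,M)$, where $v\in[n]$ and $M$ is a $\cD$-free subset of $Q_v$. Two vertices $(v,M)$ and $(v',M')$ are adjacent if
\[
v\ne v',\qquad vv'\in M\cap M',\qquad\text{and}\qquad M\cap Q_{v'}=M'\cap Q_v.
\]
If $G$ is a graph on $[n]$ whose edge set is $\cD$-free, then $v\mapsto(v,E(G)\cap Q_v)$ maps $G$ onto an induced copy of $G$ in $U_\cD$.

Suppose that $U_\cD$ contains a clique of size $r$. Its vertices have distinct first coordinates, so we can write them as $(v,M_v)$ for $v\in W$, where $|W|=r$. By (2), some $D\in\cD$ consists of pairs of elements of $W$. Let $v$ belong to one of these pairs, so that $D\subseteq Q_v$. Consider any $xy\in D$. We have $xy\in M_x$, because $(x,M_x)$ and $(y,M_y)$ are adjacent. Since $(x,M_x)$ is equal or adjacent to $(v,M_v)$, and $xy\in Q_v$, we get $xy\in M_v$. Thus $D\subseteq M_v$, although $M_v$ is $\cD$-free.

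So each graph $U_\cD$ is $K_r$-free. By (1), their disjoint union is induced-universal for the $n$-vertex $K_r$-free graphs. It has at most $|\mathbb D|\cdot n\cdot 2^{O(n^{2-1/k})}$ vertices, as required.
\end{proof}

To reach $n/4$ bits per label for triangle-free graphs, we can no longer afford to record most edges at both ends. As in~\cite{BEGS}, we use a regular partition and an orientation to decide which end records an edge. The new point is that the triangles of the label graph can still be excluded. We use two classical facts.
\begin{itemize}
\item For every $\eta>0$ there is $t$ such that every $n$-vertex triangle-free graph, after the deletion of at most $\eta n^2$ edges, has a homomorphism to a triangle-free graph on at most $t$ vertices. This is a standard consequence of the regularity lemma (see~\cite{FZ}).
\item Let $d$ be an integer. If every subgraph of a graph has at most $d$ times as many edges as vertices, then the graph has an orientation with all out-degrees at most $d$ (see~\cite[Lemma~3.1]{AT}). By Mantel's theorem, this applies to $n$-vertex triangle-free graphs with $d=\lceil n/4\rceil$.
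\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
There are at least $2^{\lfloor n^2/4\rfloor}$ triangle-free graphs on $[n]$. Each is determined by its induced embedding in a universal graph $U$. So $|V(U)|^n\ge 2^{\lfloor n^2/4\rfloor}$, which is the lower bound.

For the upper bound, fix $0<\eps<\frac12$ and let $t$ correspond to $\eta=\eps^2$. Let $G$ be an $n$-vertex triangle-free graph. By the first fact, there is a triangle-free graph $\Gamma$ on $V(G)$ that is a blow-up of a graph on at most $t$ vertices and contains all but at most $\eps^2n^2$ edges of $G$. Let $Z$ be the set of vertices incident to more than $\eps n$ edges of $E(G)\setminus E(\Gamma)$. Then $|Z|\le2\eps n$. Identify $V(G)$ with $[n]$ so that each class of the blow-up is split by $Z$ into at most two intervals. There are then $O_\eps(n^{2t})$ possibilities for the pair $(\Gamma,Z)$. We construct one graph for each pair, and take the disjoint union.

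Fix $(\Gamma,Z)$ and an orientation of $\Gamma$ with out-degrees at most $\lceil n/4\rceil$. For distinct $x,y\in[n]$, say that $x$ \emph{sees} $y$ if one of the following holds:
\begin{enumerate}
\item[(a)] $y\in Z$;
\item[(b)] $xy$ is an edge of $\Gamma$ oriented from $x$ to $y$;
\item[(c)] $x,y\notin Z$ and $xy\notin E(\Gamma)$.
\end{enumerate}
Among any two vertices, one sees the other. We claim that among any three vertices, one is seen by both others. This is clear if one of them is in $Z$. Otherwise, as $\Gamma$ is triangle-free, two of them, say $x$ and $y$, see each other by (c). If the third vertex $z$ sees $x$ or $y$, we are done. If it sees neither, then both $x$ and $y$ see $z$. This proves the claim.

A \emph{label} is a pair $(x,N)$, where $N$ is a set of vertices seen by $x$, at most $\eps n$ of which are seen through (c). The number of labels is at most
\[
n\cdot 2^{\lceil n/4\rceil+2\eps n}\sum_{i\le\eps n}\binom ni .
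\]
Join two labels $(x,N_x)$ and $(y,N_y)$ if $x\ne y$, the sets $N_x$ and $N_y$ are disjoint, $y\in N_x$ in case $x$ sees $y$, and $x\in N_y$ in case $y$ sees $x$.

Suppose that $(x,N_x)$, $(y,N_y)$ and $(z,N_z)$ form a triangle. By the claim, we may assume that $x$ and $y$ both see $z$. Then $z\in N_x\cap N_y$, a contradiction. So the graph of labels is triangle-free.

Finally, map each vertex $x$ of $G$ to $(x,N_x)$, where $N_x$ is the set of neighbours of $x$ in $G$ that $x$ sees. This is a label by the choice of $Z$. Adjacent vertices of $G$ have no common neighbour, so they receive adjacent labels. Non-adjacent vertices receive non-adjacent labels, since one of them sees the other. As $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

\section{Distance profiles}\label{sec:profiles}

The graphs in our lower bound are made of many pieces of $H$, and these pieces might combine into an unintended copy of $H$. The next lemma rules this out.

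\begin{lemma}\label{lem:profile}
Let $H$ be a connected graph, and let $F$ be a connected subgraph of $H$ with at least one edge. Let $G$ be a graph and let $W\subseteq V(G)$ be such that
\begin{enumerate}
\item no copy of $F$ in $G$ meets $W$;
\item for each component $T$ of $G-W$, there are a vertex $w\in V(F)$ and an embedding of $T$ in $H-w$ that maps each vertex with a neighbour in $W$ to a neighbour of $w$.
\end{enumerate}
Then $G$ is $H$-free.
\end{lemma}

\begin{proof}
In any graph $\Gamma$, give length $0$ to the edges that lie in a copy of $F$, and length $1$ to the other edges. All distances in this proof refer to these lengths. As $F$ is connected, all vertices of a copy of $F$ are at the same distance from a given vertex. The \emph{profile} of a vertex $x$ is the sequence $\pi_\Gamma(x)=(c_0,c_1,\ldots)$, where $c_i$ is the number of copies of $F$ in $\Gamma$ at distance at most $i$ from $x$. We order profiles lexicographically.

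We claim that for each $y\in V(G)$ there is $x\in V(H)$ with $\pi_G(y)<\pi_H(x)$. By (1), all edges of $G$ incident to $W$ have length $1$. So if $y\in W$, then $\pi_G(y)$ starts with $0$, and any $x\in V(F)$ will do.

Now let $y$ lie in a component $T$ of $G-W$. Let $w$ and the embedding $\eta$ be given by (2). Put $x=\eta(y)$, and let $\rho$ be the distance from $x$ to $w$ in $H$. Every copy of $F$ meeting $T$ lies in $T$, so $\eta$ does not increase the length of any edge. A path from $y$ to $W$ that otherwise stays in $T$ thus corresponds to a path from $x$ to $w$ that is no longer. Hence it has length at least $\rho$. To continue from $W$ to a copy of $F$, we need a further edge of length~$1$.

It follows that for $i\le\rho$, each copy of $F$ within distance $i$ of $y$ lies in $T$, and is reached by a path of length at most $i$ inside $T$. So $\eta$ maps these copies injectively to copies of $F$ that avoid $w$ and are within distance $i$ of $x$. In addition, $F$ itself contains $w$ and is at distance $\rho$ from $x$. Thus the entries of $\pi_G(y)$ of index at most $\rho$ are bounded by those of $\pi_H(x)$, with strict inequality at index $\rho$. This proves the claim.

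Suppose that $\varphi$ is an embedding of $H$ in $G$, and let $x\in V(H)$ have the largest profile in $H$. The map $\varphi$ sends distinct copies of $F$ to distinct copies of $F$, and does not increase distances. So $\pi_G(\varphi(x))\ge\pi_H(x)$, contradicting the claim for $y=\varphi(x)$.
\end{proof}

Our first application concerns the number $m_B(n)$ of edge-maximal $B$-free graphs with vertex set $[n]$. Balogh and Pet\v r\'i\v ckov\'a~\cite{BP} proved that $m_{K_3}(n)=2^{n^2/8+o(n^2)}$. The lower bound there is a folklore construction, in which each vertex of an independent set is joined to one end of each edge of a matching. Lemma~\ref{lem:profile} extends this construction to every connected non-bipartite graph.

\begin{proposition}\label{prop:maximal}
If $B$ is a connected non-bipartite graph on $b$ vertices, then $m_B(n)\ge(1+1/b)^{\lfloor n/b\rfloor^2}$.
\end{proposition}

\begin{proof}
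Let $F$ be a shortest odd cycle of $B$, of length $g$. Let $w\in V(F)$, and let $d\ge2$ be the degree of $w$ in $B$. Put $a=\lfloor n/b\rfloor$. Take disjoint copies $T_1,\ldots,T_a$ of $B-w$ and a set $W=\{w_1,\ldots,w_a\}$ of further vertices. For each function $\sigma:[a]^2\to N_B(w)$, let $G_\sigma$ be obtained by joining $w_j$ to the copy of $\sigma(i,j)$ in $T_i$, for all $i,j\in[a]$.

There is a natural homomorphism from $G_\sigma$ to $B$, which sends $W$ to $w$. It maps a cycle of length $g$ to a closed walk of length $g$. This walk has no repeated vertex, as otherwise $B$ would have a shorter odd cycle. So the cycle has at most one vertex in $W$. If it had exactly one, this vertex would have two neighbours in the same $T_i$, which is not the case. Hence no copy of $F$ in $G_\sigma$ meets $W$. Condition (2) of Lemma~\ref{lem:profile} is clear, so $G_\sigma$ is $B$-free.

Add isolated vertices so that all graphs $G_\sigma$ have vertex set $[n]$. In a $B$-free graph containing $T_i$, the vertex $w_j$ is adjacent to at most $d-1$ of the $d$ copies of the neighbours of $w$ in $T_i$. So an edge-maximal $B$-free graph on $[n]$ contains the edge sets of at most $(d-1)^{a^2}$ of the $d^{a^2}$ graphs $G_\sigma$. Each $G_\sigma$ extends to such a graph, and $d/(d-1)\ge1+1/b$. The bound follows.
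\end{proof}

The second application lets us pass from a block of $H$ to $H$ itself. We attach the rest of $H$ at every vertex, in the spirit of the pruning method of Cherlin and Shelah~\cite{CS07}. Some care is needed, as the rest of $H$ may contain further copies of the block.

Let $H$ be a connected graph on $h$ vertices, and let $B$ be a block of $H$ that is not complete. In particular $B$ is 2-connected. Each component of $H-E(B)$ contains exactly one vertex $c$ of $B$. We denote this component by $H_c$ and call it the \emph{branch} at $c$. Given $u'\in V(B)$ and a graph $J$, we define $J^+$ as follows. At each vertex $v$ of $J$, we attach one new copy of $H_c$ for each $c\in V(B)\setminus\{u'\}$, and $h$ new copies of $H_{u'}$. A branch is attached by identifying its vertex in $B$ with $v$. Note that $J^+$ has at most $h^2|V(J)|$ vertices.

\begin{lemma}\label{lem:attach}
There are distinct non-adjacent vertices $u,u'\in V(B)$ such that, with this choice of $u'$, the graph $J^+$ is $H$-free whenever $J$ is $B$-free.
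\end{lemma}

\begin{proof}
A \emph{cluster} of a graph is a component of the spanning subgraph formed by the edges that lie in a copy of $B$. Let $F$ be the cluster of $H$ containing $B$. The graph $F$ is connected, and each of its edges lies in a copy of $B$ inside $F$. So in any graph, each copy of $F$ is contained in a cluster.

For $c\in V(B)$, let $F_c=F\cap H_c$, which is connected. Let $\ell(c)$ be the largest number of edges of a path in $F_c$ starting at $c$. Choose distinct non-adjacent vertices $u,u'$ of $B$, named so that $\ell(u')\le\ell(u)$.

Let $J$ be $B$-free and let $v\in V(J)$. As $B$ is 2-connected, each copy of $B$ in $J^+$ lies in a single attached branch. Similarly, each copy of $B$ in $H$ is $B$ itself or lies in a single branch. So the cluster $F'$ of $v$ in $J^+$ consists of one copy of $F_c$ for each $c\ne u'$ and $h$ copies of $F_{u'}$, all glued at $v$.

We show that $F'$ contains no copy of $F$ by counting paths. Put
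\[
\lambda=\ell(u')+\max_{c\ne u'}\ell(c),
\]
and note that $\lambda\ge2\ell(u')$. Call a path \emph{long} if it has more than $\lambda$ edges.

Consider a path $P$ of $F'$ using an edge of a copy of $F_{u'}$. If $P$ contains $v$, then splitting it at $v$ shows that it is not long. If $P$ avoids $v$, then it lies in a single copy of $F_{u'}$. Going from $v$ to $P$ along a shortest path, and then to the farther end of $P$, we see that $P$ has at most $2\ell(u')$ edges. Again $P$ is not long.

So a long path of $F'$ either lies in a single $F_c$ with $c\ne u'$, or consists of two non-trivial paths starting at $v$, in distinct graphs $F_c$ and $F_{c'}$ with $c,c'\ne u'$. In the first case we regard it as a path of $F$. In the second case we turn it into a path of $F$ by inserting a path of $B$ from $c$ to $c'$. This defines an injection from the long paths of $F'$ to the long paths of $F$, and no path in its image has an end in $F_{u'}$.

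However, $F$ does have a long path with an end in $F_{u'}$. Indeed, choose $c\ne u'$ maximising $\ell(c)$, take longest paths from $c$ in $F_c$ and from $u'$ in $F_{u'}$, and connect them through $B$. Hence $F$ has more long paths than $F'$, and $F'$ contains no copy of $F$.

It follows that no copy of $F$ in $J^+$ meets $W=V(J)$. Each component of $J^+-W$ is a copy of a component of some $H_c-c$, and satisfies condition (2) of Lemma~\ref{lem:profile} with $w=c$. So $J^+$ is $H$-free.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now build a $B$-free graph of bounded degree in which all but boundedly many vertices are forced by earlier ones. The forcing gadget is $B$ with two non-adjacent vertices identified, and goes back to F\"uredi and Komj\'ath~\cite{FK}. In this section, distances are the usual graph distances.

\begin{lemma}\label{lem:glue}
Let $B$ be a 2-connected graph on $b$ vertices and let $J$ be a $B$-free graph. Let $X$ be a set of vertices at pairwise distance at least $b$ in $J$, and let $L$ be a $B$-free graph on $X$. Then $J\cup L$ is $B$-free.
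\end{lemma}

\begin{proof}
A copy $B'$ of $B$ in $J\cup L$ must use edges of both $J$ and $L$. Let $C$ be a component of $B'\cap J$ with at least one edge. It has at most $b$ vertices, so it has at most one vertex in $X$. Hence $C$ has a vertex outside $X$, and any edge of $B'\cap L$ has an end outside $C$. All edges of $B'$ leaving $C$ belong to $L$. So $V(C)\cap X$ is a set of at most one vertex that separates $B'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:skeleton}
Let $B$ be a 2-connected graph on $b$ vertices, with distinct non-adjacent vertices $u$ and $u'$. Put $\kappa=(3b^2)^b$ and $s=2b\kappa$. For each $n\ge s$ there is a $B$-free graph $J$ on $[n]$ such that
\begin{enumerate}
\item for each $s<i\le n$, there is a homomorphism $\alpha_i$ from $B$ to $J$ that maps $u$ and $u'$ to $i$, and maps the other vertices injectively into $[i-1]$;
\item $J$ has $\lfloor n/\kappa\rfloor$ vertices at pairwise distance at least $b$.
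\end{enumerate}
\end{lemma}

\begin{proof}
We start with $s$ isolated vertices and add the others in order. We keep the graph $B$-free, with maximum degree at most $3b^2$ and average degree at most $b^2$. In particular, each ball of radius $b-1$ has at most $\kappa$ vertices, so (2) follows by a greedy choice.

Suppose that the graph on $[i-1]$ has been built. At least $(i-1)/2\ge b\kappa$ of its vertices have degree at most $2b^2$. Among them, choose greedily $b-2$ vertices at pairwise distance at least $b$. Add $i$ as an isolated vertex. On these $b-1$ vertices, place the graph obtained from $B$ by identifying $u$ and $u'$, with $i$ as the identified vertex. This graph has fewer than $b$ vertices, so it is $B$-free. By Lemma~\ref{lem:glue}, the whole graph remains $B$-free. We have added at most $b^2/2$ edges, and increased the degree of each chosen vertex by less than $b$. So the degree bounds are maintained.
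\end{proof}

The next proposition is the heart of the lower bound. It applies to bipartite blocks as well.

\begin{proposition}\label{prop:reduction}
Let $H$ be a connected graph on $h$ vertices, with a non-complete block $B$. With $\kappa$ and $s$ as in Lemma~\ref{lem:skeleton}, we have, for all $n\ge s$,
\[
u_H(h^2n)^s\cdot h^n\ge m_B(\lfloor n/\kappa\rfloor).
\]
\end{proposition}

\begin{proof}
Let $u,u'$ be given by Lemma~\ref{lem:attach}. Let $J$ be given by Lemma~\ref{lem:skeleton}, and let $X$ be a set of $\lfloor n/\kappa\rfloor$ vertices at pairwise distance at least $b$ in $J$. Let $U$ be an $H$-free graph on $N=u_H(h^2n)$ vertices containing all $H$-free graphs on at most $h^2n$ vertices. The \emph{trace} of an embedding of $J^+$ in $U$ is its restriction to $V(J)=[n]$.

We first show that there are at most $N^sh^n$ traces. Let $s<i\le n$, and fix an embedding $\varphi$ of $J^+$ in $U$. It suffices to show that $\psi(i)$ takes fewer than $h$ values when $\psi$ ranges over the embeddings of $J^+$ that agree with $\varphi$ on $[i-1]$.

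The map $\alpha_i$ embeds $B-u'$ in $J$. Using the copy of $H_c$ attached at $\alpha_i(c)$ for each $c\ne u'$, we extend it to an embedding of $H-V(H_{u'})$ in $J^+$. Composing with $\varphi$ gives a copy of $H-V(H_{u'})$ in $U$. Let $Y$ be its vertex set, so that $|Y|<h$.

Suppose that $\psi(i)\notin Y$. Each neighbour $c$ of $u'$ in $B$ is different from $u$, so $\alpha_i(c)\in[i-1]$. Therefore $\psi(i)$ is adjacent to $\psi(\alpha_i(c))=\varphi(\alpha_i(c))$. Moreover, the images under $\psi$ of the $h$ copies of $H_{u'}$ attached at $i$ are pairwise disjoint apart from $\psi(i)$. One of them thus avoids $Y$, and it completes a copy of $H$ in $U$. This contradiction shows that $\psi(i)\in Y$, which proves the bound on the number of traces.

Now let $L$ be an edge-maximal $B$-free graph on $X$. By Lemmas~\ref{lem:glue} and~\ref{lem:attach}, the graph $(J\cup L)^+$ is $H$-free. It has at most $h^2n$ vertices, so it has an embedding $\varphi_L$ in $U$. This is also an embedding of the spanning subgraph $J^+$.

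Suppose that $\varphi_L$ and $\varphi_{L'}$ have the same trace for two distinct such graphs $L$ and $L'$. Then $\varphi_L$ also maps the edges of $L'$ to edges of $U$, so it embeds $(J\cup L\cup L')^+$ in $U$. By maximality, $L\cup L'$ contains a copy of $B$. The branches attached at the vertices of this copy extend it to a copy of $H$, which is impossible. Hence the $m_B(|X|)$ embeddings $\varphi_L$ have distinct traces, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B$ be a block of $H$ that is neither bipartite nor complete. By Proposition~\ref{prop:maximal}, $m_B(\lfloor n/\kappa\rfloor)=2^{\Omega(n^2)}$. Since $h$, $\kappa$ and $s$ depend only on $H$, Proposition~\ref{prop:reduction} gives $u_H(h^2n)=2^{\Omega(n^2)}$. As $u_H$ is nondecreasing, we obtain $u_H(n)=2^{\Omega(n^2)}$. The disjoint union of all $H$-free graphs on $[n]$ gives the matching upper bound.
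\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H$ is bipartite, with $h$ vertices. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, every $n$-vertex $H$-free graph has $O(n^{2-1/h})$ edges. So the disjoint union of all of them has $2^{O(n^{2-1/h}\log n)}$ vertices. If $H$ is complete and not bipartite, we apply Theorem~\ref{thm:clique}.

In the remaining case, $H$ has a non-bipartite block $B$. If $H$ is 2-connected, then $B=H$ is not complete. If $H$ is triangle-free, then $B$ is not complete either. So Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Conclusion}\label{sec:ccl}

By Theorem~\ref{thm:lower}, if $u_H(n)=2^{o(n^2)}$ then every block of $H$ is bipartite or complete. The converse fails for graphs with cut vertices. Let $H$ be a triangle with three pendant edges at one vertex. A graph is $H$-free exactly when all vertices in triangles have degree at most $4$. Take a path $p_1\cdots p_n$, disjoint triangles $p_iq_ir_i$, and a new neighbour $x_i$ of each $q_i$. Give each $x_i$ three pendant edges, and place an edge-maximal triangle-free graph on $\{x_1,\ldots,x_n\}$. The resulting graph is $H$-free. In an $H$-free graph on $N$ vertices, the images of $p_i$ and $q_i$ have degree at most $4$, so there are at most $N\cdot4^{3n}$ possible images of $(x_1,\ldots,x_n)$. As in Proposition~\ref{prop:reduction}, distinct maximal graphs need distinct images, and so $u_H(n)=2^{\Omega(n^2)}$. It remains to decide Question~\ref{q:main} for the other non-bipartite graphs with a cut vertex whose blocks are all bipartite or complete. We have not considered disconnected graphs $H$.

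\medskip

For fixed $r\ge4$, we do not know the order of magnitude of $\log u_{K_r}(n)$. It is $\Omega(n)$ by Proposition~\ref{prop:maximal}, since distinct edge-maximal $K_r$-free graphs on $[n]$ have distinct embeddings in a $K_r$-free graph. By Theorem~\ref{thm:clique} it is $O(n^{2-1/k}\log n)$, where $k=\binom r2$. It would already be interesting to know whether $u_{K_4}(n)=2^{O(n)}$.

\medskip

Finally, Theorem~\ref{thm:triangle} is about induced subgraphs. For subgraphs, it gives $\log u_{K_3}(n)\le n/4+o(n)$, while the count of maximal triangle-free graphs in~\cite{BP} gives $\log u_{K_3}(n)\ge n/8-o(n)$. What is the right constant?

\begin{thebibliography}{99}

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. \emph{Combinatorica} 12 (1992).

\bibitem{BP} J.~Balogh and \v S.~Pet\v r\'i\v ckov\'a. The number of the maximal triangle-free graphs. \emph{Bull. London Math. Soc.} 46 (2014).

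\bibitem{faithful} P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud and A.~Wesolek. Faithful universal graphs for minor-closed classes. arXiv:2504.19582.

\bibitem{BEGS} M.~Bonamy, L.~Esperet, C.~Groenland and A.~Scott. Optimal labelling schemes for adjacency, comparability, and reachability. In \emph{Proc. STOC 2021}. arXiv:2012.01764.

\bibitem{BEFZ} N.~Bousquet, L.~Esperet, L.~Feuilloley and S.~Zeitoun. Renaming in distributed certification. 2026.

\bibitem{CIP} C.~Calabro, R.~Impagliazzo and R.~Paturi. A duality between clause width and clause density for SAT. In \emph{Proc. CCC 2006}.

\bibitem{CamSam} M.~Campos and W.~Samotij. Towards an optimal hypergraph container lemma. arXiv preprint, 2024.

\bibitem{CS07} G.~Cherlin and S.~Shelah. Universal graphs with a forbidden subtree. \emph{J. Combin. Theory Ser. B} 97 (2007).

\bibitem{CS16} G.~Cherlin and S.~Shelah. Universal graphs with a forbidden subgraph: block path solidity. \emph{Combinatorica} 36 (2016).

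\bibitem{EGG} L.~Esperet, C.~Gavoille and C.~Groenland. Isometric universal graphs. \emph{SIAM J. Discrete Math.} 35 (2021).

\bibitem{FZ} J.~Fox and Y.~Zhao. Removal lemmas and approximate homomorphisms. \emph{Combin. Probab. Comput.} 31 (2022).

\bibitem{FK} Z.~F\"uredi and P.~Komj\'ath. On the existence of countable universal graphs. \emph{J. Graph Theory} 25 (1997).

\bibitem{HH} R.~H\"aggkvist and P.~Hell. Universality of $A$-mote graphs. \emph{European J. Combin.} 14 (1993).

\bibitem{Henson} C.~W. Henson. A family of countable homogeneous graphs. \emph{Pacific J. Math.} 38 (1971).

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63 (2001).

\bibitem{KNR} S.~Kannan, M.~Naor and S.~Rudich. Implicit representation of graphs. \emph{SIAM J. Discrete Math.} 5 (1992).

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3 (1954).

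\end{thebibliography}

\end{document}
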